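\documentclass[a4paper,11pt]{article}
\usepackage{geometry,enumerate,amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ocat}{\omega\text{-}\mathsf{Cat}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sh}{\mathsf{h}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

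\title{Multiple categories:\\ globes and cubes without connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, up to equivalence, the connections on a strict cubical
$\omega$-category are a property rather than a structure, and we determine
this property. The cubical $\omega$-categories which have it, with all
morphisms between them, have the same homotopy theory as globular
$\omega$-categories. In particular the transport laws are not needed.
\end{abstract}

\tableofcontents

\section*{Introduction}

Al-Agl, Brown and Steiner \cite{ABS} proved that the cubical nerve $\lambda$
is an equivalence from globular $\omega$-categories to cubical
$\omega$-categories with connections. The faces, degeneracies and compositions
of a cubical $\omega$-category come with the shape of the cube. The connections
are an additional hypothesis. They must be chosen in every dimension and
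direction, they must satisfy eleven families of identities, and morphisms must
preserve them. Yet the inverse functor $\gamma$ makes no use of them. In this
paper we determine what remains of the equivalence when they are removed.

From now on, then, a cubical $\omega$-category has only faces, degeneracies and
compositions. Two of them are called equivalent if they are joined by a chain
of trivial fibrations, that is, of morphisms along which fillers of shells can
be lifted. Our main result is that $G$ is equivalent to a nerve if and only if
it is \emph{foldable}, and that $\lambda$ and $\gamma$ give an equivalence of
homotopy theories
\[
 \lambda:\ \text{globular $\omega$-categories}\ \rightleftarrows\
 \text{foldable cubical $\omega$-categories}\ :\gamma
\]
(Theorems \ref{main} and \ref{equiv}). Foldability consists of two existence
conditions. Roughly, equivalences on the boundary of a cube extend over the
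cube, and edges in the iterated hom objects can be turned through a right
angle, up to equivalence. No operations are chosen, and the morphisms on the
right are arbitrary. The proof constructs, for foldable $G$, natural trivial
fibrations
\[
 G\longleftarrow\Lambda G\longrightarrow\lambda\gamma G .
\]

The theorem applies well beyond the setting of \cite{ABS}. In Section 7 we show
that six of the eleven families of identities can be omitted, including the
transport laws and all relations between two connections. In Section 8 we show
that the theorem covers all cubical $\omega$-groupoids satisfying the Kan
condition, and that it becomes an ordinary equivalence of categories when there
are no non-trivial reversible cells. In general one cannot replace equivalence
by isomorphism: without connections $\lambda$ is not full, and there are
foldable objects which are not isomorphic to nerves (Example \ref{ex}). In
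Section 9 we remove the hypothesis of foldability as well. The category of
\emph{all} cubical $\omega$-categories has a semi-model structure for which
$\lambda$ is a right Quillen equivalence and the fibrant objects are the
foldable ones. We do not know whether this is a full model structure.

These results are related to earlier work as follows.

Connections were introduced for double groupoids by Brown and Spencer
\cite{BS} and for $\omega$-groupoids by Brown and Higgins \cite{BH}. The
$2$-dimensional case for categories is in \cite{BM}. After \cite{ABS}, Higgins
\cite{Hi} and Steiner \cite{St} showed that connections can be exchanged for
another structure, that of thin elements, and Lucas \cite{Lu} treated
$(\omega,p)$-categories. Keidar and Neuhauser \cite{KN} have recently proved a
version for weak higher categories, using Segal sheaves on lax grids; there the
connections are morphisms of the indexing category. In each of these results
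the connections, or something equivalent to them, are part of the data.

The idea of treating a connection as a property comes from the companions of
Grandis and Par\'e \cite{GP}, and we use their description by cartesian
squares, for which see Shulman \cite{Sh}. Loubaton \cite{Lo} introduced
recursively defined companions for categories internal to
$(\infty,n)$-categories, and identified the `accompanied' ones with certain
filtrations. We borrow the word from him, and Theorem \ref{comp} is a strict
counterpart of a special case of his theorem. Our extension condition is
analogous to the weak horizontal invariance of Moser, Sarazola and Verdugo
\cite{MSV1}, and our equivalences are analogous to Campbell's gregarious
equivalences of double categories \cite{MSV2}.

The result closest in purpose to ours is that of Doherty \cite{Do}, who showed
that marked cubical sets model weak higher categories without the help of
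connections. His objects have markings and no compositions, and his theorem
does not concern strict $\omega$-categories. An older prototype is the theorem
of Rourke and Sanderson \cite{RS} that a semi-simplicial Kan complex admits
degeneracies. Our construction of $\Lambda G$ is modelled on the usual
subdivision of a simplicial prism.

\section{$\omega$-categories}

An $\omega$-category is always strict and globular, and composites are written
in diagrammatic order. A $k$-cell of $X$ is a morphism to $X$ from the
$k$-globe $D_k$. We write $X(x,y)$ for the hom $\omega$-category between two
objects and $c\cdot d$ for composition along objects. A cell of lower dimension
in a composite stands for its identity.

The \emph{reversible} cells form the largest class of cells of positive
dimension such that each member $x\to y$ has an inverse $y\to x$ up to higher
cells of the class. Two cells are \emph{equivalent}, $x\sim y$, if there is a
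reversible cell $x\to y$; this is a congruence. A morphism is
\emph{$0$-dense} if it is surjective on objects up to equivalence, and
\emph{$(n+1)$-dense} if it is $n$-dense on all homs. It is a \emph{weak
equivalence} if it is $n$-dense for all $n$.

We use the biclosed tensor product of \cite[Section 10]{ABS}, with
\[
 \Hom(B,[A,X])=\Hom(A\otimes B,X),\qquad \Hom(B,X^A)=\Hom(B\otimes A,X).
\]
We put $I=D_1$. Its tensor power $I^n$ is the $\omega$-category called $M(I^n)$
in \cite{ABS}, and $\del I^n$ is its boundary. We need the following known
results.

\begin{theorem}\label{folk}
{\rm(i) \cite{LMW}} The weak equivalences belong to a combinatorial model
structure on $\ocat$ in which all objects are fibrant. The cofibrations are
generated by the inclusions $\del D_k\to D_k$, and the trivial cofibrations by
morphisms whose domains are globes. Weak equivalences reflect equivalence of
parallel cells, and hence reflect reversibility. Two objects of $X$ are
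equivalent if and only if they are homotopic as morphisms $D_0\to X$.

{\rm(ii) \cite{AL}} If $A\to B$ is a cofibration and $X\to Y$ is a fibration,
then
\[
 X^B\to X^A\times_{Y^A}Y^B\quad\text{and}\quad
 [B,X]\to[A,X]\times_{[A,Y]}[B,Y]
\]
are fibrations, and they are trivial if either given morphism is trivial.

{\rm(iii) \cite{FHM}} A morphism $\phi$ is a fibration if and only if, for
every $k$-cell $x$, each reversible $(k+1)$-cell with source $\phi x$ is the
image of a reversible $(k+1)$-cell with source $x$.
\end{theorem}

By duality one can use targets in (iii). Fibrations and trivial fibrations
induce morphisms of the same kind on homs. Since all objects are fibrant, weak
equivalences are stable under pull-back along fibrations, and pull-backs along
fibrations are invariant under weak equivalence of diagrams.

Fix a factorisation $\del D_1\to E\to D_0$ into a cofibration and a trivial
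fibration. Two objects of $X$ are equivalent exactly when they are the ends of
a morphism $E\to X$.

\begin{definition}\label{over}{\em
A morphism $\phi\colon U\to V$ over an $\omega$-category $B$ is an
\emph{equivalence over $B$} if there are morphisms $\theta\colon V\to U$,
$E\times U\to U$ and $E\times V\to V$ over $B$, the last two joining
$\theta\phi$ and $\phi\theta$ to the identities.}
\end{definition}

Such a morphism is a weak equivalence, because projections $E\times U\to U$
are trivial fibrations. The notion is stable under base change along any
morphism $Y\to B$.

Finally, consider sequences $X_\bullet$ of $\omega$-categories with cubical
face maps. Let $M_pX$ be the $\omega$-category of \emph{$p$-shells}, that is,
of families $(z_i^\alpha)_{1\le i\le p,\,\alpha=\pm}$ in $X_{p-1}$ with
$\del_i^\alpha z_j^\beta=\del_{j-1}^\beta z_i^\alpha$ for $i<j$; for $p=0$ it
is a point. A morphism $X_\bullet\to Y_\bullet$ is a \emph{Reedy (trivial)
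fibration} if all the morphisms $X_p\to Y_p\times_{M_pY}M_pX$ are (trivial)
fibrations. The same then holds for $X_p\to Y_p$ and $M_pX\to M_pY$. A Reedy
fibration which is a weak equivalence at each level is a Reedy trivial
fibration \cite[Chapter 15]{Hir}.

\section{Cubical $\omega$-categories without connections}

\begin{definition}{\em
A \emph{cubical $\omega$-category} is a cubical set $G$, with faces
$\del_i^\pm$ and degeneracies $\eps_i$, together with category structures
$\circ_i$ on $G_n$ for $1\le i\le n$, having sources $\del_i^-$, targets
$\del_i^+$ and identities $\eps_i$. The faces, degeneracies and composition in
each direction must preserve the compositions in the other directions
\cite[(2.3)--(2.5)]{ABS}. The category of cubical $\omega$-categories is
denoted $\cC$.}
\end{definition}

We will sometimes use the following fragment of a system of connections.

\begin{definition}\label{pre}{\em
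\emph{Preconnections} on $G$ are functions $\Gamma_j^\pm\colon G_n\to G_{n+1}$,
for $1\le j\le n$, such that
\begin{gather*}
 \del_i^\alpha\Gamma_j^\beta=\Gamma_{j-1}^\beta\del_i^\alpha\quad(i<j),\qquad
 \del_i^\alpha\Gamma_j^\beta=\Gamma_j^\beta\del_{i-1}^\alpha\quad(i>j+1),\\
 \del_j^\alpha\Gamma_j^\alpha=\del_{j+1}^\alpha\Gamma_j^\alpha=\id,\qquad
 \del_j^\alpha\Gamma_j^{-\alpha}=\del_{j+1}^\alpha\Gamma_j^{-\alpha}
 =\eps_j\del_j^\alpha,\qquad \Gamma_j^\alpha\eps_j=\eps_j\eps_j,\\
 \Gamma_j^+x\circ_j\Gamma_j^-x=\eps_{j+1}x,\qquad
 \Gamma_j^+x\circ_{j+1}\Gamma_j^-x=\eps_jx .
\end{gather*}}
\end{definition}

Connections are preconnections which also satisfy (2.2)(i)--(iii) and
(2.6)(i)--(iii) of \cite{ABS}. Thus nothing is required here of
$\Gamma_i^\alpha\Gamma_j^\beta x$ or of $\Gamma_i^\alpha(x\circ_jy)$. On edges
we write $\Gamma^\pm$ for $\Gamma_1^\pm$.

\begin{definition}{\em
A morphism $\pi\colon G\to H$ in $\cC$ is a \emph{trivial fibration} if, for
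each $n\ge0$ and each $n$-shell $z$ in $G$, every filler of $\pi z$ is the
image of a filler of $z$. Two cubical $\omega$-categories are
\emph{equivalent} if they are joined by a chain of trivial fibrations, pointing
in either direction.}
\end{definition}

The \emph{nerve} of an $\omega$-category $X$ is given by
$(\lambda X)_n=\Hom(I^n,X)$; it has connections. For $G$ in $\cC$, the
$n$-cells of the $\omega$-category $\gamma G$ are the $x\in G_n$ with
\[
 \del_m^\alpha x=\eps_1^{m-1}(\del_1^\alpha)^mx\qquad(1\le m\le n,\ \alpha=\pm).
\]
Their sources, targets and identities are given by $\del_1^-$, $\del_1^+$ and
$\eps_1$, and composition along $p$-cells is $\circ_{n-p}$. No connections are
needed for this, and there is a natural isomorphism $\gamma\lambda X\cong X$
\cite[Remark 3.11 and Theorem 4.1]{ABS}. Both functors preserve limits.

The path object $PG$ has $(PG)_n=G_{n+1}$, with the operations of $G$ in
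directions $2,\ldots,n+1$. We put
\[
 \gamma_pG=\gamma P^pG .
\]
This is an $\omega$-category whose objects are the $p$-cubes of $G$. The first
$p$ directions make $\gamma_\bullet G$ a cubical $\omega$-category internal to
$\ocat$. Since $P^p\lambda X=\lambda[I^p,X]$, we have
$\gamma_p\lambda X=[I^p,X]$.

For vertices $x,y$ of $G$, let $G(x,y)_n$ be the set of $c\in G_{n+1}$ with
$\del_{n+1}^-c=\eps_1^nx$ and $\del_{n+1}^+c=\eps_1^ny$. The first $n$
directions make $G(x,y)$ a cubical $\omega$-category, and
$\gamma(G(x,y))=(\gamma G)(x,y)$. The fibre of $X^I\to X\times X$ over $(x,y)$
has nerve $(\lambda X)(x,y)$, so this fibre is $X(x,y)$. Preconnections on $G$
induce preconnections on $PG$ and on $G(x,y)$.

\begin{definition}{\em
A cubical $\omega$-category $G$ is \emph{isofibrant} if the boundary morphisms
$\gamma_pG\to M_p(\gamma_\bullet G)$ are fibrations for all $p$.}
\end{definition}

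By Theorem \ref{folk}(iii), this means that reversible cells extend from the
boundary of a cube to the cube.

\begin{proposition}\label{basic}
Nerves are isofibrant, and $\lambda$ preserves trivial fibrations. If $G\to H$
is a trivial fibration, then $\gamma_\bullet G\to\gamma_\bullet H$ is a Reedy
trivial fibration.
\end{proposition}

\begin{proof}
The first two statements hold because $\del I^p\to I^p$ is a cofibration. Two
parallel $(n-1)$-cells of $\gamma G$ determine an $n$-shell whose fillers are
exactly the $n$-cells between them, so $\gamma$ preserves trivial fibrations.
Let $P^{\del p}G$ be the cubical $\omega$-category of $p$-shells in
$P^\bullet G$, so that $\gamma P^{\del p}G=M_p(\gamma_\bullet G)$. A lifting
problem in dimension $q$ for
\[
 P^pG\to P^pH\times_{P^{\del p}H}P^{\del p}G
\]
is a lifting problem in dimension $p+q$ for $G\to H$. The displayed morphism is
therefore a trivial fibration, and we apply $\gamma$ to it.
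\end{proof}

\section{Companions and foldings}

We now study one direction at a time. A \emph{double $\omega$-category}
$\bZ=(Z\rightrightarrows X)$ is a category object in $\ocat$, with source $s$,
target $t$, identities $e$ and composition $\circ$. The objects and $1$-cells
of $X$ are called \emph{objects} and \emph{horizontal arrows}; those of $Z$ are
called \emph{vertical arrows} and \emph{squares}. We write $Z_{x,y}$ for the
fibre of $(s,t)$ over a pair of objects.

Given vertical arrows $z\colon a\to b$, $z'\colon a'\to b'$ and horizontal
arrows $l\colon a\to a'$, $m\colon b\to b'$, let $Z(z,z';l,m)$ be the fibre of
\[
 (s,t)\colon Z(z,z')\to X(a,a')\times X(b,b')
\]
over $(l,m)$. We call it an \emph{$\omega$-category of squares}. Its objects
are the squares with the given boundary, and equivalence of squares always
refers to this $\omega$-category. Both $\cdot$ and $\circ$ respect equivalence
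of squares.

\begin{definition}{\em
Let $f$ be a vertical and $g$ a horizontal arrow from $x$ to $y$. A
\emph{companion pair} for $f$ and $g$ consists of squares
$u^+\in Z(ex,f;1_x,g)$ and $u^-\in Z(f,ey;g,1_y)$ such that
\[
 u^+\cdot u^-\sim eg,\qquad u^+\circ u^-\sim1_f .
\]
The pair is \emph{strict} if these are equalities. We call $f$ and $g$
\emph{companions}, and we call $u^+$ a \emph{positive} and $u^-$ a
\emph{negative companion square}.

The \emph{homs} of $\bZ$ are the double $\omega$-categories
$\bZ(x,y)=(Z(ex,ey)\rightrightarrows X(x,y))$. The \emph{iterated homs} are
$\bZ$ itself, its homs, their homs, and so on. We call $\bZ$
\emph{accompanied} if every vertical arrow and every horizontal arrow in every
iterated hom has a companion.}
\end{definition}

Companions compose. If $(u^+,u^-)$ is a pair for $f,g$ and $(w^+,w^-)$ is a
pair for arrows $f',g'$ starting at $y$, then the interchange law shows that
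\begin{equation}\label{transport}
 u^+\cdot(1_f\circ w^+),\qquad
 u^-\diamond w^-=(u^-\circ1_{f'})\cdot w^-
\end{equation}
form a pair for $f\circ f'$ and $g\cdot g'$. It is strict if the given pairs
are.

\begin{proposition}\label{fold}
{\rm(i)} Let $(u^+,u^-)$ be a companion pair as above, and let $z\colon a\to b$
be a vertical arrow. The morphisms
\begin{align*}
 Z(z,f)&\to Z(z,ey)\times_{X(a,y)}X(a,x),& c&\mapsto(c\cdot u^-,sc),\\
 Z(f,z)&\to Z(ex,z)\times_{X(x,b)}X(y,b),& c&\mapsto(u^+\cdot c,tc)
\end{align*}
are equivalences over $X(a,x)\times X(b,y)$ and $X(x,a)\times X(y,b)$
respectively. They are isomorphisms if the pair is strict.

{\rm(ii)} A square $u\in Z(f,ey;g,1_y)$ is a negative companion square if and
only if all the morphisms
\[
 -\cdot u\colon Z(z,f;l,m)\to Z(z,ey;l\cdot g,m)
\]
are weak equivalences, and if and only if they are all bijective on equivalence
classes of objects. The dual statement holds for positive companion squares.
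\end{proposition}

\begin{proof}
(i) Put $\theta(c',l)=(el\cdot u^+)\circ c'$. By the interchange law,
\[
 \theta(c\cdot u^-,sc)=c\cdot(u^+\circ u^-),\qquad
 \theta(c',l)\cdot u^-=\bigl(el\cdot(u^+\cdot u^-)\bigr)\circ c'.
\]
For a strict pair the right sides are $c$ and $c'$. In general, choose
morphisms $E\to Z(f,f;1,1)$ and $E\to Z(ex,ey;g,g)$ joining $u^+\circ u^-$ to
$1_f$ and $u^+\cdot u^-$ to $eg$. Substituting them in the right sides gives
the morphisms required in Definition \ref{over}. The second statement is dual,
with inverse $(c',m)\mapsto c'\circ(u^-\cdot em)$.

(ii) For a companion square we get weak equivalences by taking fibres in (i).
Conversely, assume bijectivity on classes. There is then a square $u^+$ with
$u^+\cdot u\sim eg$, and
\[
 (u^+\circ u)\cdot u=(u^+\circ u)\cdot(u\circ1_{ey})=(u^+\cdot u)\circ u\sim u,
\]
so that $u^+\circ u\sim1_f$.
\end{proof}

In particular, let $u$ and $u'$ be negative companion squares for the same
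horizontal arrow, with vertical arrows $f$ and $f'$. Then $u'\sim\xi\cdot u$
for a square $\xi\in Z(f',f;1,1)$ which is invertible up to equivalence. Since
$Z(f',f;1,1)=Z_{x,y}(f',f)$, this $\xi$ is a reversible $1$-cell of $Z_{x,y}$.

Applying the two morphisms of Proposition \ref{fold}(i) in succession, we get
the following version of the folding operation of \cite{ABS}.

\begin{proposition}\label{psi}
For $i=0,1$ let $(u_i^+,u_i^-)$ be a companion pair for
$f_i,g_i\colon a_i\to b_i$, and put $\psi c=u_0^+\cdot c\cdot u_1^-$. The
morphism $c\mapsto(\psi c,sc,tc)$ from $Z(f_0,f_1)$ to
\[
 \{\,(c',a,b)\in Z(ea_0,eb_1)\times X(a_0,a_1)\times X(b_0,b_1):
 sc'=a\cdot g_1,\ tc'=g_0\cdot b\,\}
\]
is a weak equivalence after every base change over
$X(a_0,a_1)\times X(b_0,b_1)$. If the pairs are strict then it is an
isomorphism, and
\begin{equation}\label{unfold}
 c=(ea\cdot u_1^+)\circ\psi c\circ(u_0^-\cdot eb),\qquad
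 \text{where }a=sc,\ b=tc .
\end{equation}
\end{proposition}

A morphism $(U\rightrightarrows Y)\to(Z\rightrightarrows X)$ of double
$\omega$-categories is a \emph{(trivial) fibration} if $Y\to X$ and
$U\to Z\times_{X\times X}(Y\times Y)$ are (trivial) fibrations. It then induces
(trivial) fibrations on homs, on the fibres $U_{x,y}$, and on
$\omega$-categories of squares. We call $\bZ$ \emph{fibrant} if
$Z\to X\times X$ is a fibration.

\begin{proposition}\label{lift}
Let $\pi\colon\bU\to\bZ$ be a fibration of double $\omega$-categories.

{\rm(i)} If $\pi$ is trivial then it reflects companion squares, and $\bU$ is
accompanied if and only if $\bZ$ is.

{\rm(ii)} A square in a pull-back $\bU\times_{\bZ}\bV$ is a negative (positive)
companion square if and only if both its components are.

{\rm(iii)} If a horizontal arrow $g$ of $\bU$ has a companion, then every
negative companion square for $\pi g$ is the image of one for $g$.
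\end{proposition}

In (i), as elsewhere, reflection refers to squares whose boundary has the
appropriate form.

\medskip
\begin{proof}
(i) The morphism $\pi$ is surjective on objects, on arrows of either kind with
given ends, and on squares with given boundary, and it reflects equivalence of
squares. The same holds in the iterated homs.

(ii) The $\omega$-categories of squares in the pull-back are pull-backs along
fibrations of those in $\bU$ and $\bV$. Now use Proposition \ref{fold}(ii).

(iii) Let $u$ and $w$ be negative companion squares for $g\colon x\to y$ and
$\pi g$. Then $w\sim\xi\cdot\pi u$ with $\xi$ reversible in
$Z_{\pi x,\pi y}$. Lift $\xi$ to a reversible $1$-cell $\tilde\xi$ of
$U_{x,y}$ whose target is the source of $u$. Then $\tilde\xi\cdot u$ is a
companion square by Proposition \ref{fold}(ii), and its image is equivalent to
$w$. Lifting this equivalence in the $\omega$-categories of squares gives a
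companion square with image $w$.
\end{proof}

We return to a cubical $\omega$-category $G$. For $p\ge1$ the operations in
direction $p$ give a double $\omega$-category
\[
 \bZ_p(G)=(\gamma_pG\rightrightarrows\gamma_{p-1}G)=\bZ_1(P^{p-1}G).
\]
In $\bZ_1(H)$ the arrows of both kinds are the edges of $H$, the squares are
the $2$-cubes, and $\circ$ and $\cdot$ are $\circ_1$ and $\circ_2$. Moreover
$\bZ_1(H)(x,y)=\bZ_1(H(x,y))$. We write
$\bI(X)=\bZ_1(\lambda X)=([I,X]\rightrightarrows X)$.

\begin{definition}{\em
A cubical $\omega$-category $G$ is \emph{accompanied} if every $\bZ_p(G)$ is
accompanied. It is \emph{foldable} if it is isofibrant and accompanied.}
\end{definition}

\begin{proposition}\label{invariant}
A cubical $\omega$-category with preconnections is accompanied. Nerves are
foldable. Foldability is invariant under equivalence and passes to retracts.
\end{proposition}

\begin{proof}
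If $H$ has preconnections, then $(\Gamma^+f,\Gamma^-f)$ is a strict companion
pair in $\bZ_1(H)$ for each edge $f$. Preconnections pass to $PH$ and $H(x,y)$,
which proves the first statement. The second follows from Proposition
\ref{basic}.

Let $G\to H$ be a trivial fibration. By Proposition \ref{basic} each
$\bZ_p(G)\to\bZ_p(H)$ is a trivial fibration, so $G$ is accompanied if and only
if $H$ is. By the same proposition $G$ is isofibrant if $H$ is. If $G$ is
isofibrant, then the composite
$\gamma_pG\to\gamma_pH\to M_p(\gamma_\bullet H)$ is a fibration. Its second
factor is then a fibration, because the domain of a generating trivial
cofibration lifts along the first factor. Finally, fibrations are closed under
retracts, and a retraction carries companion pairs to companion pairs.
\end{proof}

\section{Companions in function objects}

For an $\omega$-category $A$ put $\bZ^A=(Z^A\rightrightarrows X^A)$. If $\bZ$
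is fibrant, then a (trivial) cofibration $A\to B$ induces a (trivial) fibration
$\bZ^B\to\bZ^A$. In this section we construct companions in the $\bZ^{D_k}$.

Let $w$ be a $1$-cell of an $\omega$-category $Y$. The connections
$\Gamma^\pm w\colon I\otimes I\to Y$ form a strict companion pair in $\bI(Y)$,
and also in $(Y^I\rightrightarrows Y)$. Write $x\backslash\bZ$ for the fibre
over $x$ of the evaluation $\bZ^I\to\bZ$ at $0$, and $\bZ/y$ for the fibre over
$y$ of the evaluation at $1$.

\begin{proposition}\label{slice}
Let $\bZ$ be fibrant, and let $g\colon x\to y$ be a horizontal arrow with a
companion. Then the horizontal arrows $\Gamma^+g$ of $x\backslash\bZ$ and
$\Gamma^-g$ of $\bZ/y$ have companions.
\end{proposition}

\begin{proof}
Let $w\colon y_0\to y_1$ and $z\colon z_0\to z_1$ be $1$-cells of an
$\omega$-category $Y$. The strict case of Proposition \ref{fold}(i), applied to
$(Y^I\rightrightarrows Y)$, gives a pull-back
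\[
\xymatrix@C=4pc{
 Y^I(z,w)\ar[r]^{-\cdot\Gamma^-w}\ar[d]&Y^I(z,1_{y_1})\ar[d]\\
 Y(z_0,y_0)\ar[r]^{-\cdot w}&Y(z_0,y_1).}
\]
Let $(u^+,u^-)$ be a companion pair for $g$. The morphism $(s,t)$ maps the
pull-back for $(Y,w)=(Z,u^-)$ to the pull-back for
$(Y,w)=(X\times X,(g,1_y))$. Take fibres over any object in the upper left
corner of the latter and over its images in the other corners. This gives a
pull-back of $\omega$-categories of squares, belonging to $\bZ^I$ in the upper
row and to $\bZ$ in the lower row. The lower arrow is a weak equivalence by
Proposition \ref{fold}(ii), and the right arrow is a fibration because
$\bZ^I\to\bZ$ is. Hence the upper arrow is a weak equivalence.

By Proposition \ref{fold}(ii), $\Gamma^-u^-$ is a negative companion square for
$\Gamma^-g$ in $\bZ^I$. It lies in $\bZ/y$, and it is a companion square there
by Proposition \ref{lift}(ii). The same argument with the second morphism of
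Proposition \ref{fold}(i) shows that $\Gamma^+u^+$ is a positive companion
square for $\Gamma^+g$ in $x\backslash\bZ$.
\end{proof}

\begin{proposition}\label{globes}
If $\bZ$ is fibrant and accompanied, then every horizontal arrow of
$\bZ^{D_k}$ has a companion.
\end{proposition}

\begin{proof}
We use induction on $k$, for all $\bZ$ at once. The case $k=0$ is part of the
hypothesis. Since the fibres of $Y^I\to Y\times Y$ are the homs of $Y$, the
globe $D_{k+1}$ is obtained from $D_k\otimes I$ by collapsing each end to a
point. The fibre of $\bZ^{D_{k+1}}\to\bZ\times\bZ$ over $(x,y)$ is therefore
$\bZ(x,y)^{D_k}$.

A horizontal arrow $c\colon a\to b$ of $\bZ^{D_{k+1}}$ is a $(k+1)$-cell of
$[I,X]$, and composition of such arrows is the operation $\circ$ of $\bI(X)$.
Let $g_0\colon a_0\to b_0$ and $g_1\colon a_1\to b_1$ be the $0$-dimensional
source and target of this cell. Formula \eqref{unfold} in $\bI(X)$ expresses
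$c$ as a composite of three horizontal arrows,
\[
 c=(ea\cdot\Gamma^+g_1)\circ\psi c\circ(\Gamma^-g_0\cdot eb).
\]
The middle factor lies in the fibre $\bZ(a_0,b_1)^{D_k}$, so it has a companion
by induction. The morphism $D_{k+1}\to D_{k+1}\amalg_{D_0}I$ which represents
whiskering induces $\bZ^{D_{k+1}}\times_{\bZ}\bZ^I\to\bZ^{D_{k+1}}$. Fixing the
object $a$ in the first variable gives a morphism
$a_1\backslash\bZ\to\bZ^{D_{k+1}}$, which sends $\Gamma^+g_1$ to the first
factor. This factor therefore has a companion by Proposition \ref{slice}. The
third factor is similarly the image of $\Gamma^-g_0$ under a morphism from
$\bZ/b_0$. Since companions compose, $c$ has a companion.
\end{proof}

\section{The $\omega$-category of companions}

Companions cannot in general be chosen compatibly with composition. We avoid
the need to do so by collecting all of them into one $\omega$-category.

Let $K=K(\bZ)$ be the sub-$\omega$-category of $[I,Z]$ such that a morphism
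$A\to K$ is a square $u$ of $\bZ^A$ with boundary of the form $(f,ey;g,1_y)$.
Sending $u$ to $f$ and to $g$ defines morphisms
\[
 \sv\colon K\to Z,\qquad \sh\colon K\to[I,X].
\]
The operation $\diamond$ of \eqref{transport} is defined on all such squares.
It is natural in $A$, it is associative by the interchange law, and its units
are the $1_{ex}$. So $K\rightrightarrows X$ is a double $\omega$-category, and
$\sv$ and $\sh$ are morphisms from it to $\bZ$ and $\bI(X)$ which are the
identity on $X$. The functor $K$ preserves limits. By their definitions, $\sv$
and $\sh$ are base changes of the morphisms
\begin{equation}\label{corners}
 [I,Z]\to(Z\times Z)\times_{X\times X}[I,X],\qquad
 [I,Z]\to Z\times_{X\times X}[I,X\times X].
\end{equation}
The first of these is formed from $\del I\to I$ and $t$, and the second from
$\{1\}\to I$ and $(s,t)$, as in Theorem \ref{folk}(ii). They are fibrations
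when $\bZ$ is fibrant.

\begin{definition}{\em
For fibrant $\bZ$, let $R=R(\bZ)$ consist of those $k$-cells of $K$ which are
negative companion squares in $\bZ^{D_k}$, for $k\ge0$.}
\end{definition}

\begin{proposition}\label{R}
{\rm(i)} The cells of $R$ form a sub-$\omega$-category of $K$, and
$\bR=(R\rightrightarrows X)$ is a double $\omega$-category under $\diamond$.
If $A$ is obtained from $\emptyset$ by attaching finitely many cells, then the
morphisms $A\to R$ are the negative companion squares of $\bZ^A$.

{\rm(ii)} The inclusion $R\to K$ is a fibration.

{\rm(iii)} On fibrant double $\omega$-categories, $R$ is a functor which
preserves pull-backs along fibrations.
\end{proposition}

\begin{proof}
Morphisms of double $\omega$-categories preserve companion squares. Hence $R$
is functorial, and a morphism $A\to K$ which is a companion square in $\bZ^A$
sends all cells of $A$ into $R$. In particular $R$ is closed under sources,
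targets and identities.

If $A=A'\amalg_{\del D_k}D_k$, then $\bZ^A$ is the pull-back of $\bZ^{A'}$ and
$\bZ^{D_k}$ over $\bZ^{\del D_k}$. By Proposition \ref{lift}(ii) and induction,
a morphism from a finite cell complex $A$ to $K$ which sends the generating
cells into $R$ is a companion square in $\bZ^A$. Taking
$A=D_k\amalg_{D_j}D_k$ shows that $R$ is closed under the compositions of $K$.
It is closed under $\diamond$ because companions compose. This proves (i).

If $D_k\to J$ is a trivial cofibration, then $\bZ^J\to\bZ^{D_k}$ reflects
companion squares by Proposition \ref{lift}(i). This proves (ii). For (iii),
raise the pull-back to the power $D_k$ and apply Proposition \ref{lift}(ii).
\end{proof}

The next result says that an accompanied double $\omega$-category is controlled
by its $\omega$-category of objects. It does not assume fibrancy.

\begin{proposition}\label{white}
Let $\phi\colon(U\rightrightarrows X)\to(Z\rightrightarrows X)$ be a morphism
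of accompanied double $\omega$-categories which is the identity on $X$. For
every morphism $Y\to X\times X$, the base change
\[
 \phi_Y\colon U\times_{X\times X}Y\to Z\times_{X\times X}Y
\]
is a weak equivalence.
\end{proposition}

\begin{proof}
We show by induction on $n$ that all such $\phi_Y$ are $n$-dense. Let $(z,y)$
be an object of the target, with $z\colon a\to b$. Choose a companion $g$ of
$z$ in $\bZ$, and a companion $f$ of $g$ in $\bU$. Then $\phi f$ and $z$ are
companions of $g$, so they are equivalent in $Z_{a,b}$. It follows that
$(\phi f,y)\sim(z,y)$, which is the case $n=0$.

Now let $(f_0,y_0)$ and $(f_1,y_1)$ be objects of the source, with
$f_i\colon a_i\to b_i$. Choose companion pairs for $f_0$ and $f_1$ in $\bU$,
and use their images in $\bZ$. Put $Y'=Y(y_0,y_1)$,
$B=X(a_0,a_1)\times X(b_0,b_1)$ and $B'=X(a_0,b_1)\times X(a_0,b_1)$.
Proposition \ref{psi} gives a commutative square
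\[
\xymatrix{
 U(f_0,f_1)\times_BY'\ar[r]^-{\psi}\ar[d]&U(ea_0,eb_1)\times_{B'}Y'\ar[d]\\
 Z(\phi f_0,\phi f_1)\times_BY'\ar[r]^-{\psi}&Z(ea_0,eb_1)\times_{B'}Y'}
\]
whose rows are weak equivalences. The left arrow is the action of $\phi_Y$ on
the given hom. The right arrow is a base change for the morphism
$\bU(a_0,b_1)\to\bZ(a_0,b_1)$, so it is $n$-dense by induction. Weak
equivalences are dense in every dimension and reflect equivalence, so the left
arrow is $n$-dense too. Thus $\phi_Y$ is $(n+1)$-dense.
\end{proof}

\begin{theorem}\label{comp}
If $\bZ$ is fibrant and accompanied, then
\[
 \sv\colon R(\bZ)\to Z\quad\text{and}\quad\sh\colon R(\bZ)\to[I,X]
\]
are trivial fibrations.
\end{theorem}

\begin{proof}
By Proposition \ref{R}(i), a lifting problem for $\sh$ against
$\del D_k\to D_k$ consists of a horizontal arrow of $\bZ^{D_k}$ and a negative
companion square for its image in $\bZ^{\del D_k}$. It has a solution by
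Propositions \ref{globes} and \ref{lift}(iii). So $\sh$ is a trivial fibration.

It follows that $\bR\to\bI(X)$ is a trivial fibration of double
$\omega$-categories. Since $\bI(X)$ is accompanied, so is $\bR$. Proposition
\ref{white} now shows that $\sv$ is a weak equivalence. It is a fibration by
\eqref{corners} and Proposition \ref{R}(ii).
\end{proof}

\section{The natural trivial fibrations
$G\leftarrow\Lambda G\to\lambda\gamma G$}

Let $G$ be foldable. Theorem \ref{comp} lets us replace one direction of $G$ by
a direction of a nerve. We now do this for each direction in turn.

Put $X_p=\gamma_pG$ and $Z_p=\gamma_{p+1}G$, with face maps in the first $p$
directions. The morphism $(s,t)\colon Z_\bullet\to X_\bullet\times X_\bullet$
is a Reedy fibration, because its $p$th relative boundary morphism is
$X_{p+1}\to M_{p+1}X$. More generally, restriction from $X_p$ to any union of
faces of the $p$-cube is a fibration, being a composite of base changes of
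boundary morphisms. So the $\bZ_p(G)$ are fibrant, and the face maps
$\bZ_{p+1}(G)\to\bZ_p(G)$ are fibrations. We put
\[
 K_p=K(\bZ_{p+1}(G)),\qquad R_p=R(\bZ_{p+1}(G)).
\]
By Proposition \ref{R}(iii), $R_p$ inherits faces, degeneracies and
compositions in the first $p$ directions. These commute with $\diamond$, $\sv$
and $\sh$.

\begin{proposition}\label{reedy}
The morphisms $\sv\colon R_\bullet\to Z_\bullet$ and
$\sh\colon R_\bullet\to[I,X_\bullet]$ are Reedy trivial fibrations.
\end{proposition}

\begin{proof}
The functors $[A,-]$ commute with the formation of shells. By Theorem
\ref{folk}(ii), the morphisms \eqref{corners} for $Z_\bullet$ and $X_\bullet$
are therefore Reedy fibrations. Hence so are $\sv$ and $\sh$ on $K_\bullet$.
Next, $K_p\times_{M_pK}M_pR$ is a sub-$\omega$-category of $K_p$, so the
morphism to it from $R_p$ inherits the lifting properties of $R_p\to K_p$. By
Proposition \ref{R}(ii), $R_\bullet\to K_\bullet$ is a Reedy fibration. Thus
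the two morphisms in the statement are Reedy fibrations, and they are weak
equivalences at each level by Theorem \ref{comp}.
\end{proof}

We attach sets to certain words in the letters $a,r,b$ by the rules
\[
 T(a^pb^q)=\Hom(I^q,X_p),\qquad T(a^prb^q)=\Hom(I^q,R_p).
\]
Each letter of a word $w$ gives a category structure on $T(w)$. Its set of
objects is $T(w')$, where $w'$ is $w$ with that letter deleted. For a letter
$a$ the structure comes from one of the first $p$ directions of $G$, for $r$ it
comes from $\diamond$, and for a letter $b$ it comes from a factor of $I^q$.
These structures commute, so a word of length $n$ gives an $n$-fold category.
The morphisms $\sh$ and $\sv$ give morphisms of $n$-fold categories
\[
 T(a^pb^{q+1})\longleftarrow T(a^prb^q)\longrightarrow T(a^{p+1}b^q).
\]
Both are the identity on the set $T(a^pb^q)$ of objects for the $(p+1)$th
letter.

\begin{definition}{\em
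The set $(\Lambda G)_n$ is the limit of the diagram
\[
 T(b^n)\leftarrow T(rb^{n-1})\to T(ab^{n-1})\leftarrow T(arb^{n-2})\to\cdots
 \leftarrow T(a^{n-1}r)\to T(a^n).
\]}
\end{definition}

If the $j$th letter is deleted from every word, we get the diagram for $n-1$,
except that $T(a^{j-1}b^{n-j})$ occurs three times, joined by identities. Its
limit is $(\Lambda G)_{n-1}$. The $n$-fold category structures on the limits
therefore make $\Lambda G$ a cubical $\omega$-category. Since $T(a^n)=G_n$ and
$T(b^n)=(\lambda\gamma G)_n$, there are projections to $G$ and to
$\lambda\gamma G$. No choices have been made, so the construction is natural
for all morphisms between foldable cubical $\omega$-categories.

\begin{theorem}\label{span}
For foldable $G$, the projections $G\leftarrow\Lambda G\to\lambda\gamma G$ are
trivial fibrations.
\end{theorem}

\begin{proof}
Suppose we are given a shell for $T(a^prb^q)$, that is, a compatible family of
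faces, together with a filler of its image under $\sv$ or under $\sh$. The
faces for the letters $b$ give a morphism $\del I^q\to R_p$, and those for the
letters $a$ give a morphism $I^q\to M_pR$. By Proposition \ref{reedy} there is
a morphism $I^q\to R_p$ compatible with both and lifting the given filler. Its
faces for the letter $r$ are also correct, because $\sv$ and $\sh$ leave these
faces unchanged. Thus fillers lift along every arrow of the diagram defining
$(\Lambda G)_n$.

An $n$-shell in $\Lambda G$ is a compatible family of shells, one for each term
of that diagram. Given a filler at either end, we alternately lift it and
project it until we reach the other end. The result is a filler in $\Lambda G$.
\end{proof}

\section{Connections without transport laws}

A cubical $\omega$-category with preconnections is accompanied, by Proposition
\ref{invariant}. In this section we show that it is also isofibrant. Without
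the transport laws, folding need not respect composition. We will show that it
still respects reversibility.

\begin{proposition}\label{beta}
Let $H$ have preconnections, and let $\bZ_1(H)=(Z\rightrightarrows X)$. There
are bijections $\beta$ from the $k$-cells of $Z$ to the $k$-cells of $[I,X]$
with the following properties. They commute with sources, targets and the
projections to $X\times X$, and they are natural for morphisms preserving
preconnections. After any base change $Y\to X\times X$, they preserve and
reflect reversibility.
\end{proposition}

\begin{proof}
Write $\bZ=\bZ_1(H)$. Strict companion pairs are defined by equations, so there
is an $\omega$-category $S$ such that morphisms $A\to S$ are strict companion
pairs in $\bZ^A$. A strict pair is determined by its negative square, by
Proposition \ref{fold}(i). Thus $\bS=(S\rightrightarrows X)$ is a sub-double
$\omega$-category of $K\rightrightarrows X$. The description of fibres in the
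proof of Proposition \ref{globes} shows that $\bS(x,y)$ is the result of the
same construction for $\bZ(x,y)=\bZ_1(H(x,y))$, compatibly with $\sv$ and
$\sh$.

We first show that $\bS$ is accompanied. Let $u$ and $w$ be strict pairs in
$\bZ$, for $f,g$ and for $f',g'$. Let $c\in Z(f,f';l,m)$ be a square such that
\[
 l\cdot g'=g\cdot m,\qquad u^+\cdot c=el\cdot w^+,\qquad
 c\cdot w^-=u^-\cdot em .
\]
Regard these three commutative squares of $1$-cells as a $1$-cell of $X^I$ and
two $1$-cells of $Z^I$. Since a commutative square is determined by its edges,
the last two form a strict pair in $\bZ^I$. They therefore give a $1$-cell
$u\to w$ of $S$. The $1$-cells of this kind are determined by $u$, $w$ and $c$.
They include the identity squares of $\bS$ and are closed under both its
compositions.

For a strict pair $u$ from $x$ to $y$, the choices $c=u^+$ and $c=u^-$ give
such $1$-cells $u_+\colon ex\to u$ and $u_-\colon u\to ey$, where $ex$ and $ey$
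now denote the trivial pairs. The identities for $u^\pm$ imply that
$(u_+,u_-)$ is a strict companion pair in $\bS$, for the vertical arrow $u$ and
the horizontal arrow $g$. Also
\begin{equation}\label{images}
 \sv u_\pm=u^\pm,\qquad \sh u_\pm=\Gamma^\pm g .
\end{equation}
Every horizontal arrow $g$ occurs in this way, and the same argument applies to
the iterated homs. So $\bS$ is accompanied. By Proposition \ref{white},
$\sv\colon S\to Z$ and $\sh\colon S\to[I,X]$ are weak equivalences after every
base change over $X\times X$.

Next we define functions $\sigma$ from the $k$-cells of $Z$ to those of $S$,
over $X\times X$, by induction on $k$ for all $H$ at once. For an edge $f$, let
$\sigma f$ be the pair given by the preconnections. A $(k+1)$-cell $c$ of $Z$
is a $k$-cell of some $Z(f_0,f_1)$, with $f_i\colon a_i\to b_i$. Apply the
strict case of Proposition \ref{psi} to the pairs $\sigma f_i$ in $\bZ$ and to
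the pairs $(\sigma f_i)_\pm$ in $\bS$. We find that there is a unique $k$-cell
$\sigma c$ of $S(\sigma f_0,\sigma f_1)$ with
\[
 s\sigma c=sc,\qquad t\sigma c=tc,\qquad \psi\sigma c=\sigma\psi c,
\]
where $\sigma\psi c$ is formed in $H(a_0,b_1)$. By induction, $\sigma$ commutes
with sources and targets and is natural.

Put $\beta=\sh\sigma$. By \eqref{images}, $\sv$ and $\sh$ commute with $\psi$,
where in $\bI(X)$ we fold with the connections of $\lambda X$. Both $\sv\sigma$
and $\beta$ are the identity on edges. Proposition \ref{psi} and induction on
$k$ now show that $\sv\sigma=\id$ and that $\beta$ is bijective. Finally, after
base change to $Y$, a cell $(c,y)$ is reversible if and only if $(\sigma c,y)$
is, and this holds if and only if $(\beta c,y)$ is, because $\sv$ and $\sh$
become weak equivalences.
\end{proof}

\begin{theorem}\label{notransport}
Every cubical $\omega$-category with preconnections is foldable.
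\end{theorem}

\begin{proof}
We show by induction on $p$ that $\gamma_pG\to M_p(\gamma_\bullet G)$ is a
fibration. This is clear for $p=0$. Both $H=P^pG$ and $H'=P^{\del p}G$ inherit
preconnections, and the boundary morphism $H\to H'$ preserves them. Write
$\bZ_1(H)=(Z\rightrightarrows X)$ and $\bZ_1(H')=(Z'\rightrightarrows X')$. By
induction $X\to X'$ is a fibration, and the boundary morphism for $p+1$ is the
first of
\[
 Z\to Z'\times_{X'\times X'}(X\times X),\qquad
 [I,X]\to[I,X']\times_{X'\times X'}(X\times X).
\]
The second is a fibration by Theorem \ref{folk}(ii). Proposition \ref{beta}
identifies the two morphisms as functions on cells, respecting sources and
reversibility. By Theorem \ref{folk}(iii), the first is a fibration too.
\end{proof}

\section{The equivalence}

We can now collect our results.

\begin{theorem}\label{main}
For a cubical $\omega$-category $G$ the following conditions are equivalent:
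\begin{enumerate}[\rm(i)]
\item $G$ is equivalent to the nerve of an $\omega$-category;
\item $G$ is foldable;
\item there are trivial fibrations $G\leftarrow G'\to\lambda\gamma G$.
\end{enumerate}
They hold whenever $G$ admits preconnections.
\end{theorem}

\begin{proof}
Proposition \ref{invariant} shows that (i) implies (ii), Theorem \ref{span}
shows that (ii) implies (iii), and (iii) clearly implies (i). The last
statement is Theorem \ref{notransport}.
\end{proof}

Let $\cF$ be the full subcategory of $\cC$ on the foldable objects. We call a
morphism $\phi$ of $\cF$ a weak equivalence if $\gamma\phi$ is one.

\begin{theorem}\label{equiv}
The functors $\lambda\colon\ocat\to\cF$ and $\gamma\colon\cF\to\ocat$ induce
mutually inverse equivalences between the localisations at the weak
equivalences, whether these are formed as categories or as
$\infty$-categories. The localisation of $\cF$ is unchanged if only the trivial
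fibrations are inverted.
\end{theorem}

\begin{proof}
Both functors preserve weak equivalences, and $\gamma\lambda\cong\id$. Trivial
fibrations are weak equivalences by Proposition \ref{basic}. By Theorem
\ref{span} and Proposition \ref{invariant}, $\Lambda$ is an endofunctor of
$\cF$ with natural weak equivalences to $\id$ and to $\lambda\gamma$. This
proves the first statement.

Now consider a functor on $\cF$ which inverts trivial fibrations. Its composite
with $\lambda$ inverts trivial fibrations, and hence all weak equivalences by
Ken Brown's lemma. If $\gamma\phi$ is a weak equivalence, the functor therefore
inverts $\lambda\gamma\phi$, and so also $\Lambda\phi$ and $\phi$.
\end{proof}

For groupoids, the connections of \cite{BH} can be replaced by the Kan
condition.

\begin{corollary}
Suppose that all the compositions of $G$ are groupoid structures and that every
open box in $G$ has a filler. Then $G$ is equivalent to the nerve of the
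$\omega$-groupoid $\gamma G$.
\end{corollary}

\begin{proof}
Each $\gamma_pG$ is an $\omega$-groupoid, so its cells of positive dimension
are all reversible. Lifting a $(k+1)$-cell with given source along
$\gamma_pG\to M_p(\gamma_\bullet G)$ amounts to filling a box of dimension
$p+k+1$ whose missing face is $\del_{p+1}^+$. So $G$ is isofibrant. The
hypotheses pass from $H$ to $H(x,y)$, and also to $PH$, where one first fills
the two ends of a box. By filling $2$-dimensional boxes we get, in every
iterated hom of $\bZ_p(G)$, squares with boundary $(f,ey;g,1_y)$ for given $f$
or for given $g$. They are invertible, so they are companion squares by
Proposition \ref{fold}(ii). Hence $G$ is foldable.
\end{proof}

Call an $\omega$-category \emph{reduced} if its only reversible cells are
identities, and call $G$ reduced if all the $\gamma_pG$ are. In this case no
localisation is needed.

\begin{theorem}
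The functors $\lambda$ and $\gamma$ give an equivalence between the category of
reduced $\omega$-categories and the full subcategory of $\cC$ on the reduced
accompanied objects.
\end{theorem}

\begin{proof}
By Theorem \ref{folk}(iii), $X$ is reduced if and only if its diagonal is a
fibration. So if $X$ is reduced, then so are the $[I^p,X]$, and hence
$\lambda X$.

Let $G$ be reduced and accompanied. Every morphism to a reduced
$\omega$-category is a fibration, so $G$ is isofibrant. Each $R_p$ is reduced,
being contained in $[I,\gamma_{p+1}G]$. A trivial fibration with reduced domain
is an isomorphism: it is surjective, and by induction on dimension two cells
with the same image are parallel, hence equivalent, hence equal. Thus $\sv$ and
$\sh$ are isomorphisms on $R_p$, and the projections of Theorem \ref{span} give
a natural isomorphism $G\cong\lambda\gamma G$.
\end{proof}

In general, however, $\lambda\colon\ocat\to\cF$ is neither full nor surjective
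on isomorphism classes, even among groupoids with preconnections.

\begin{example}\label{ex}{\em
For $\tau\in\mathbb Z/2$ we define a cubical $\omega$-category $G^\tau$. An
$n$-cube is an arbitrary labelling of the edges and $2$-faces of $[0,1]^n$ by
elements of $\mathbb Z/2$. Faces are given by restriction, and $\eps_i$ puts
the label $0$ on the cells which extend in direction $i$. In $x\circ_iy$ the
labels of these cells are added, with one correction. On a $2$-face in
directions $j<i$ we also add
\[
 \tau(a^-b^-+a^+b^+),
\]
where $a^\pm$ and $b^\pm$ are the labels in $x$ and $y$ of its two edges in
direction $i$. Associativity holds because the correction is bilinear. In the
interchange law the corrections from the shared edges cancel, and on degenerate
squares the two terms are equal. All the compositions are groupoid structures.

The cubes of $G^0$ are cellular cochains, and the maps $\min$ and $\max$ induce
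connections on $G^0$. So $G^0$ is a nerve, by \cite{ABS}. Adding $a^-+a^+$ to
the label of each $2$-face in directions $j<i$ is an automorphism of $G^0$ in
$\cC$. It fixes the edge $f$ with label $1$ and moves $\Gamma^-f$. It is
therefore not the nerve of a morphism, and $\lambda$ is not full.

The connections of $G^0$ are preconnections on $G^1$. Indeed the underlying
cubical sets are the same, and in the last two identities of Definition
\ref{pre} each product in the correction has a factor $0$. Thus $G^1$ is
foldable. Suppose that it had connections $\Gamma^\pm$. The transport law
\cite[(2.6)(iii)]{ABS} would give
\[
 \Gamma^-(f\circ_1f)
 =(\Gamma^-f\circ_2\eps_1f)\circ_1(\eps_2f\circ_2\Gamma^-f).
\]
The left side has label $0$, since $f\circ_1f$ is degenerate. On the right the
label of $\Gamma^-f$ occurs twice, the first bracket has correction $1$ and the
second has correction $0$, so the label is $1$. Hence $G^1$ is not isomorphic
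to a nerve.}
\end{example}

\section{Arbitrary cubical $\omega$-categories}

The category $\cC$ is locally presentable, and $\lambda\colon\ocat\to\cC$
preserves limits and filtered colimits. It therefore has a left adjoint $L$.
The trivial fibrations of $\cC$ are defined by lifting against the morphisms
$i_n$ from the free cubical $\omega$-category on an $n$-shell to that on an
$n$-cube. We call the morphisms generated by the $i_n$ \emph{cofibrations}. The
domains of the $i_n$ are cofibrant. Since $Li_n$ is $\del I^n\to I^n$, the
functor $L$ preserves cofibrations. The small object argument gives an
accessible functor $Q$ with cofibrant values and natural trivial fibrations
$q\colon QG\to G$.

\begin{proposition}\label{L}
The functor $L$ sends trivial fibrations between cofibrant objects to weak
equivalences, and $LQ$ sends all trivial fibrations to weak equivalences.
\end{proposition}

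\begin{proof}
Define a cubical $\omega$-category $G^E$ by $(G^E)_n=\Hom(E,\gamma_nG)$, so
that $(\lambda Y)^E=\lambda(Y^E)$. Let $G\to H$ be a trivial fibration. Since
$\del D_1\to E$ is a cofibration, Proposition \ref{basic} shows that
\[
 G^E\to H^E\times_{H\times H}(G\times G)
\]
is a trivial fibration. Hence two morphisms $\phi_0,\phi_1\colon A\to G$ with
$A$ cofibrant and with the same image in $H$ are the ends of a morphism
$A\to G^E$. Composing with $G^E\to(\lambda LG)^E$ and transposing, we get a
morphism $LA\to(LG)^E$. By Theorem \ref{folk}(ii) this is a homotopy from
$L\phi_0$ to $L\phi_1$.

Now take a morphism over $H$ between two cofibrant objects which map to $H$ by
trivial fibrations. There is a morphism over $H$ in the opposite direction, and
by the above $L$ sends the two to inverse homotopy equivalences. Both
statements are special cases of this.
\end{proof}

\begin{proposition}\label{counit}
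The transpose $\kappa_X\colon LQ\lambda X\to X$ of $q$ is a weak equivalence
for every $X$. For cofibrant $G$, the unit $\eta\colon G\to\lambda LG$ is sent
by $LQ$ to a weak equivalence.
\end{proposition}

\begin{proof}
For cofibrant $G$, the composite $\kappa_{LG}\,LQ(\eta)$ is
$Lq\colon LQG\to LG$, which is a weak equivalence. So the second statement
follows from the first.

Put $G=Q\lambda X$, which is foldable. By Theorem \ref{equiv} there is a
morphism $\theta\colon X\to LG$ in the homotopy category of $\ocat$ such that
$\lambda\theta=\eta q^{-1}$ in the localisation of $\cF$. Since
$\lambda(\kappa_X)\eta=q$, we have $\kappa_X\theta=\id$. By Proposition
\ref{L} and Theorem \ref{equiv}, $LQ$ descends to that localisation, and
$\kappa$ remains natural on the homotopy category. Hence
\[
 \theta\kappa_X=\kappa_{LG}\,LQ(\lambda\theta)
 =\kappa_{LG}\,LQ(\eta)\,LQ(q)^{-1},
\]
which is invertible. So $\kappa_X$ is invertible in the homotopy category.
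\end{proof}

A \emph{semi-model structure} \cite{BW} satisfies the axioms of a model
structure, except that the lifting and factorisation axioms involving trivial
cofibrations are required only for morphisms with cofibrant domain.

\begin{theorem}
There is a semi-model structure on $\cC$ with the cofibrations and trivial
fibrations defined above, in which $\phi$ is a weak equivalence when $LQ\phi$
is one. Its fibrant objects are the foldable cubical $\omega$-categories, and
between these the weak equivalences are those of Theorem \ref{equiv}. The
adjunction
\[
 L:\cC\rightleftarrows\ocat:\lambda
\]
is a Quillen equivalence.
\end{theorem}

\begin{proof}
For existence we follow Smith's argument, as adapted in \cite{BW}. The class
$W$ of proposed weak equivalences is closed under retracts, has the two out of
three property, and contains the trivial fibrations. A cofibration between
cofibrant objects is in $W$ exactly when $L$ sends it to a trivial cofibration.
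Since $W$ is the inverse image of an accessible class under an accessible
functor, there is a set of squares $i_n\to w$ with $w\in W$ through which all
such squares factor \cite{Be}. Given one of them, from $i_n\colon A\to B$ to
$w\colon M\to N$, take factorisations
\[
 A\to M'\to M,\qquad B\amalg_AM'\to N'\to N
\]
into cofibrations and trivial fibrations. The resulting morphisms $M'\to N'$
form a set $J$ of cofibrations in $W$ between cofibrant objects. Define the
fibrations by lifting against $J$.

By construction, a fibration in $W$ is a trivial fibration. The small object
argument factors a morphism with cofibrant domain into a relative $J$-cell
complex and a fibration. The first factor is in $W$, because $L$ sends it to a
trivial cofibration. The retract argument then shows that cofibrations in $W$
with cofibrant domain lift against fibrations. This gives the semi-model
structure. The functor $\lambda$ preserves fibrations and trivial fibrations,
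and Proposition \ref{counit} says that the derived counit and unit are weak
equivalences.

Nerves are fibrant. Fibrancy passes along trivial fibrations in both
directions, because the domains of $J$ are cofibrant. So foldable objects are
fibrant, by Theorem \ref{main}. Conversely, let $G$ be fibrant, and factor
$\eta$ as $QG\to G'\to\lambda LQG$, a cofibration followed by a trivial
fibration. The first factor is in $W$ by Proposition \ref{counit}, so it has a
retraction. Now $G'$ is foldable, and therefore so are $QG$ and $G$, by
Proposition \ref{invariant}.

Finally, for foldable $G$ there are natural weak equivalences
\[
 LQG\leftarrow LQ\Lambda G\to LQ\lambda\gamma G\to\gamma G,
\]
so $LQ$ and $\gamma$ define the same weak equivalences on $\cF$.
\end{proof}

\end{document}
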